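\documentclass[12pt]{amsart}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasi-homogeneous domains]{On quasi-homogeneous domains in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded domains in $\C^n$, $n\geq 2$, on which a group of projective transformations acts cocompactly. No convexity or boundary regularity is assumed. These domains are all homogeneous: they are projectively equivalent to the domains $\{\re w>q(z)\}$, where $q$ is a positive definite real quadratic form on $\C^{n-1}$. They depend on $n-1$ real moduli, and only the ball has a unimodular group. This settles the rigidity problem for proper quasi-homogeneous domains in the case of complex projective space.
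\end{abstract}

\maketitle

\section{Introduction}

Many bounded plane domains other than the disk admit a cocompact group of M\"obius transformations, as the theory of quasi-Fuchsian groups shows. The same flexibility occurs in real projective space, where non-homogeneous divisible convex sets exist in every dimension $\geq 2$ (see \cite{Be}). We study the corresponding question in $\PP^n=\PP^n(\C)$, for $n\geq2$.

\begin{df}
Let $\Omega\subset\PP^n$ be a nonempty connected open set, and let $\Aut(\Omega)$ be its stabilizer in $PGL(n+1,\C)$. We say that $\Omega$ is
\begin{enumerate}
\item {\bf proper} if $\overline\Omega$ is disjoint from some hyperplane;
\item {\bf quasi-homogeneous} if $\Aut(\Omega)\cdot C=\Omega$ for some compact set $C\subset\Omega$;
\item {\bf divisible} if (2) holds for a discrete subgroup of $\Aut(\Omega)$;
\item a {\bf ball} if it is projectively equivalent to the unit ball of $\C^n$.
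\end{enumerate}
\end{df}

These notions make sense in any flag manifold. The rigidity problem, which comes from the work of van Limbeek and Zimmer \cite{LZ} and of Zimmer \cite{Z3}, asks whether proper quasi-homogeneous domains are homogeneous once real projective spaces and conformal spheres are excluded. Positive answers have been given for convex divisible domains in the Grassmannian of $p$-planes in $\R^{2p}$ \cite{LZ}, and for Shilov boundaries of tube domains by Galiay \cite{Ga}.

For $\PP^n$, the results known to us assume either that the boundary is regular or that the group is discrete. Zimmer characterized the ball by its projective automorphisms among domains with $C^2$ boundary \cite{Z1}, and among divisible $\C$-convex domains with $C^1$ boundary \cite{Z2}. Cano and Seade studied discrete cocompact actions on domains in $\PP^2$ \cite{CS}. In any dimension, the divisible case can be deduced from the theorems of Kobayashi and Ochiai \cite{KO} and of Mok and Yeung \cite{MYe} on projective structures on compact K\"ahler--Einstein manifolds.

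Without such assumptions the ball is no longer the only example. For a positive definite real quadratic form $q$ on $\C^{n-1}$, set
$$\Omega_q:=\{(w,z)\in\C\times\C^{n-1}\ :\ \re w>q(z)\}.$$
The boundaries of these domains are familiar models in the projective geometry of real hypersurfaces (cf. \cite{Ba}). Our main result says that there are no further examples.

\begin{teo}\label{main}
Let $n\geq2$. A domain $\Omega\subset\PP^n$ is proper and quasi-homogeneous if and only if it is projectively equivalent to $\Omega_q$, where
$$q(z)=\sum_{j=1}^{n-1}\bigl(|z_j|^2+\epsilon_j\re z_j^2\bigr),\qquad 0\leq\epsilon_1\leq\dots\leq\epsilon_{n-1}<1 .$$
The numbers $\epsilon_j$ are uniquely determined by $\Omega$.
\end{teo}

\begin{cor}\label{cor}
For $n\geq 2$, a proper quasi-homogeneous domain $\Omega\subset\PP^n$ is homogeneous and biholomorphic to the unit ball. Moreover the following are equivalent:
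\begin{enumerate}
\item $\Omega$ is a ball;
\item $\Omega$ is divisible;
\item $\Aut(\Omega)$ is unimodular.
\end{enumerate}
\end{cor}

Properness cannot be weakened to Kobayashi hyperbolicity, as one sees from a product of half-planes.

The proof splits according to the modular function of the group.

\begin{teo}\label{unim}
Let $n\geq2$, and let $\Omega\subset\PP^n$ be a proper domain on which a closed unimodular subgroup of $\Aut(\Omega)$ acts cocompactly. Then $\Omega$ is a ball.
\end{teo}

This is obtained by the Bochner method of \cite{KO} and \cite{MYe}, with a Haar average in place of integration on a compact quotient. The main new point is the following.

\begin{teo}\label{nonunim}
Let $n\geq2$, and let $\Omega\subset\PP^n$ be a proper quasi-homogeneous domain such that $\Aut(\Omega)$ is not unimodular. Then $\Omega$ is projectively equivalent to some $\Omega_q$.
\end{teo}

Here one cannot integrate by parts, and a priori the boundary may be fractal. We produce a line of translations by rescaling, in the spirit of Benz\'ecri \cite{Bz} and Frankel \cite{Fr}. Their convexity hypothesis is replaced by the use of inscribed balls, together with an invariance theorem of Bony \cite{Bo}. Convexity is then derived from the fact that a proper domain contains no real affine plane. The last step is akin to Jo's characterization of the paraboloid among quasi-homogeneous convex affine domains \cite{Jo}.

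Both halves of the proof use the complex numbers in an essential way, and we leave open the following

\smallskip
{\bf Question.} {\em Is every proper quasi-homogeneous domain in quaternionic projective space of dimension $\geq2$ homogeneous?}

\section{Preliminaries and remarks}

\subsection{Notation.}
Throughout, $n\geq2$, $m:=n-1$, and $V:=\C^{n+1}$ carries a fixed norm. We write $[v]\in\PP^n$ for the class of $v\in V\setminus\{0\}$. For $e\in V$ and $\ell\in V^*$, the endomorphism $v\mapsto\ell(v)e$ is denoted by $e\otimes\ell$.

Up to the end of Section \ref{secnon}, $\Omega$ is a proper quasi-homogeneous domain, $G:=\Aut(\Omega)$, and $C\subset\Omega$ is a compact set with $G\cdot C=\Omega$. The group $G$ is closed. We regard its Lie algebra $\g$ as a real subalgebra of $\mathfrak{sl}(V)$, and we use the same letter for an element of $G$ and for a lift to $GL(V)$. We set
$$\E:=\{\ell\in V^*\ :\ \ell \text{ has no zero on }\Omega\}.$$
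This set is $G$-invariant. It is closed in $V^*\setminus\{0\}$ because $\Omega$ is open, and it has nonempty interior because $\Omega$ is proper.

\subsection{Necessary conditions.}
For $[p]\in\Omega$ and $v\in V$ define
$$\|v\|_p:=\sup_{\ell\in\E}\frac{|\ell(v)|}{|\ell(p)|}.$$
Clearly $\|gv\|_{gp}=\|v\|_p$ for $g\in G$, and
\begin{equation}\label{disc}
\|v\|_p\leq1\quad\text{whenever } [p+\zeta v]\in\Omega\text{ for all }|\zeta|<1 .
\end{equation}
The unit vectors of $\E$ form a compact set which spans $V^*$. Hence, for every compact set $K\subset\Omega$, there is a constant $M$ such that
\begin{equation}\label{equiv}
M^{-1}\|v\|\leq\|v\|_p\leq M\|v\|\qquad([p]\in K,\ \|p\|=1).
\end{equation}
The left inequality holds uniformly on the whole of $\Omega$.

The next lemma is contained in \cite{Z3}. We include the short proof.

\begin{lem}\label{dual}
The group $G$ acts properly on $\Omega$, and every point of $\partial\Omega$ is a zero of some $\ell\in\E$.
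\end{lem}

\begin{proof}
If $p$ and $gp$ are unit vectors over a compact set $K$, then \eqref{equiv} gives $\|g\|,\|g^{-1}\|\leq M^2$. This proves the first claim.

Let $p_k\to p$ be unit vectors with $[p_k]\in\Omega$ and $[p]\in\partial\Omega$. Choose $g_k\in G$ such that $g_kp_k$ is a unit vector over $C$. If no $\ell\in\E$ vanishes at $p$, the norms $\|\cdot\|_{p_k}$ are uniformly equivalent to $\|\cdot\|$. Then $g_k$ and $g_k^{-1}$ are bounded, and a limit $g\in G$ satisfies $g[p]\in C$, which is absurd.
\end{proof}

In particular $\Omega$ is pseudoconvex. The following property has no counterpart for real convex domains.

\begin{lem}\label{planes}
There is a constant $R\geq1$ such that the following holds in every affine chart containing $\Omega$. Let $\Pi$ be a real $2$-dimensional space of translation vectors. Then
\begin{enumerate}
\item no plane $a+\Pi$ is contained in $\overline\Omega$;
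\item for each $a\in\Omega$ there is $v\in\Pi$ such that $a+v\notin\Omega$, while $a+\zeta v\in\Omega$ for all $\zeta\in\C$ with $|\zeta|\leq1/R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_\infty\in\E$ define the hyperplane at infinity, and write $a=[p]$. We identify the chart with $p+\ker\ell_\infty$, so that $\Pi\subset\ker\ell_\infty$.

The forms $\ell$ for which $\ell|_\Pi\colon\Pi\to\C$ is bijective are dense in $V^*$. So one of them has no zero on $\overline\Omega$. Since it has a zero on $p+\Pi$, we get (1).

For (2) we may apply an element of $G$ and assume that $a\in C$ and $\|p\|=\|\ell_\infty\|=1$. The triples $(p,\ell_\infty,\Pi)$ now form a compact set. The condition $[p+v]\notin\overline\Omega$ is open, so by (1) it can be met by some $v\in\Pi$ of uniformly bounded norm. On the other hand $[p+u]\in\Omega$ for all $u$ in a fixed neighbourhood of $0$.
\end{proof}

\section{Domains with a unimodular cocompact group}

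We need the following standard substitute for the theorem of Stokes.

\begin{lem}\label{stokes}
Let a unimodular Lie group $H$ act properly, cocompactly and isometrically on a Riemannian manifold. If $Y$ is an invariant complex vector field whose divergence is real and nonnegative, then $\dv Y=0$.
\end{lem}

\begin{proof}
Take a nonnegative smooth function with compact support which is positive somewhere on each orbit, and divide it by its Haar average. We obtain a function $\chi$ with $\int_H\chi(hx)\,dh=1$ for all $x$. By unimodularity we also have $\int_H\chi(h^{-1}x)\,dh=1$, whence $\int_H(Y\chi)(h^{-1}x)\,dh=0$. Therefore
\begin{align*}
\int\chi\,\dv Y\,dx&=-\iint\chi(hx)\,(Y\chi)(x)\,dh\,dx\\
&=-\iint\chi(x)\,(Y\chi)(h^{-1}x)\,dh\,dx=0 .
\end{align*}
As $\dv Y$ is invariant and nonnegative, it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{unim}}
Choose affine coordinates in which $\Omega$ is bounded. By the theorem of Cheng--Yau and Mok--Yau (\cite{CY}, \cite{MY}), a bounded pseudoconvex domain carries a unique complete K\"ahler metric with
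$$g_{i\bar j}=\partial_i\partial_{\bar j}\varphi,\qquad\varphi:=\tfrac1{n+1}\log\det(g_{k\bar l}).$$
By uniqueness it is invariant under biholomorphisms. Let $\Gamma^k_{ij}$ be its Christoffel symbols. We have $\Gamma^l_{lj}=(n+1)\varphi_j$, so their trace free part is
$$S^k_{ij}:=\Gamma^k_{ij}-\delta^k_i\varphi_j-\delta^k_j\varphi_i .$$
Under a projective change of coordinates, the inhomogeneous term in the transformation rule of $\Gamma^k_{ij}$ has the form $\delta^k_ia_j+\delta^k_ja_i$. Hence $S$ is a $G$-invariant tensor. We show that $S=0$.

Set $W_{\bar r}:=\nabla_{\bar r}S$. Its components are
$$\partial_{\bar r}\Gamma^k_{ij}-\delta^k_ig_{j\bar r}-\delta^k_jg_{i\bar r},$$
so $W$ differs from minus the curvature tensor by a parallel tensor. Since the Ricci tensor is parallel, the second Bianchi identity gives $g^{l\bar r}\nabla_lW_{\bar r}=0$. The invariant vector field $Y^l=g^{l\bar r}\langle W_{\bar r},S\rangle$ thus has divergence $|W|^2$. By Lemma \ref{stokes} we get $W=0$. In other words, $S$ is holomorphic and
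\begin{equation}\label{const}
\partial_{\bar r}\Gamma^k_{ij}=\delta^k_ig_{j\bar r}+\delta^k_jg_{i\bar r}.
\end{equation}

Consider next
$$P_{ij}:=\nabla_kS^k_{ij}=\partial_kS^k_{ij}+\Gamma^k_{kl}S^l_{ij}-\Gamma^l_{ki}S^k_{lj}-\Gamma^l_{kj}S^k_{il}.$$
Since $S$ is holomorphic and trace free, \eqref{const} yields
$$\nabla_{\bar r}P_{ij}=\bigl((n+1)-1-1\bigr)\,g_{k\bar r}S^k_{ij}.$$
Therefore the invariant vector field $Y^k=S^k_{ij}\,g^{i\bar a}g^{j\bar b}\,\overline{P_{ab}}$ has divergence $|P|^2+(n-1)|S|^2$. A second application of Lemma \ref{stokes} gives $S=0$.

Now substitute $\Gamma^k_{ij}=\delta^k_i\varphi_j+\delta^k_j\varphi_i$ in the $(2,0)$-part of the curvature, which vanishes for a K\"ahler metric. We obtain
$$\delta^k_i(\varphi_{jl}-\varphi_j\varphi_l)=\delta^k_l(\varphi_{ij}-\varphi_i\varphi_j).$$
As $n\geq2$, it follows that $\varphi_{ij}=\varphi_i\varphi_j$, that is, $\partial_i\partial_je^{-\varphi}=0$. Being real, $e^{-\varphi}$ is then the restriction to our chart of a Hermitian form on $V$. The positivity of $\partial\bar\partial\varphi$ says that this form has signature $(1,n)$. So $\Omega$ is an open subset of a ball, and its metric is the restriction of the hyperbolic metric of that ball. By completeness $\Omega$ is the whole ball. \qed

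\section{Domains whose group is not unimodular}\label{secnon}

In this section we assume that $G$ is not unimodular. Then $\g$ carries no nondegenerate $G$-invariant bilinear form, for otherwise we would have $|\det\operatorname{Ad}|\equiv1$. Hence the $G$-invariant subspace
$$\uu:=\{X\in\g\ :\ \re\tr(XY)=0\ \text{ for all }Y\in\g\}$$
is not zero.

\subsection{A line of translations.}
We recall the following result (\cite[Th\'eor\`eme 2.1]{Bo}).

\begin{teo}[Bony]\label{bony}
Let $F\subset\R^N$ be closed, and let $Y$ be a locally Lipschitz vector field. Assume that $Y(x)$ is tangent to $\partial B$ for every open Euclidean ball $B$ disjoint from $F$ and every $x\in F\cap\partial B$. Then every integral curve of $Y$ which meets $F$ is contained in $F$.
\end{teo}

\begin{prop}\label{rankone}
The space $\uu$ contains a nilpotent endomorphism of rank one.
\end{prop}

\begin{proof}
Take $0\neq X\in\uu$, and view it as a holomorphic vector field on a chart $\C^n$ in which $\Omega$ is bounded. The flow of $iX$ cannot preserve $\Omega$, since otherwise $\zeta\mapsto\exp(\zeta X)a$ would be a bounded entire map for each $a\in\Omega$. We apply Theorem \ref{bony} to $F=\C^n\setminus\Omega$ and $Y=iX$. It gives a Euclidean ball $B\subset\Omega$ and a point $x\in\partial B\cap\partial\Omega$ at which $X$ does not lie in the complex tangent hyperplane of $\partial B$.

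Choose affine coordinates $(x_1,\dots,x_n)$ such that $x=0$ and
$$B=\{|x_1-1|^2+|x_2|^2+\dots+|x_n|^2<1\}.$$
Let $e_0,\dots,e_n$ be the corresponding basis of $V$. We can write
$$X=e_1\otimes\lambda+X_1,\qquad\lambda(e_0)\neq0,$$
where $X_1$ takes values in the span of $e_0,e_2,\dots,e_n$. The only hyperplane through $x$ which misses $B$ is $\{x_1=0\}$. Hence $x_1\in\E$ by Lemma \ref{dual}.

For $0<r<1$ let $p=p_r:=e_0+re_1$. From \eqref{disc}, applied to disks in $B$, we get
$$\|e_1\|_p=r^{-1},\qquad\|e_j\|_p\leq r^{-1/2}\quad(j\geq2),\qquad\|e_0\|_p\leq2 .$$
The lower bound for $\|e_1\|_p$ comes from $\ell=x_1$. Recall also that $\|v\|\leq M\|v\|_p$, with $M$ independent of $r$. So, for the operator norm associated with $\|\cdot\|_p$, we have
$$\|rX_1\|_p=O(r^{1/2}),\qquad|\lambda(p)|\leq\|r\,e_1\otimes\lambda\|_p=O(1).$$

Choose $g_r\in G$ such that $g_rp_r$ is a unit vector over $C$, and let $r\to0$. By \eqref{equiv}, $r\,g_rX_1g_r^{-1}$ tends to $0$, while the rank one endomorphisms $r\,g_r(e_1\otimes\lambda)g_r^{-1}$ remain bounded and bounded away from $0$. Along a sequence, $r\,g_rXg_r^{-1}\in\uu$ thus converges to an endomorphism of rank one. It has trace zero, so it is nilpotent.
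\end{proof}

From now on $X=i\,e\otimes\ell_\infty\in\uu$ denotes such an element, so that $\ell_\infty(e)=0$. The closed noncompact group $\exp(\R X)$ fixes the hyperplane $\{\ell_\infty=0\}$ pointwise. Since $G$ acts properly, $\ell_\infty\in\E$. On the chart $\{\ell_\infty=1\}$ we choose coordinates $(w,z)\in\C\times\C^m$ in which $\exp(tX)$ is the translation $w\mapsto w+it$. Then
$$\Omega=\{(w,z)\ :\ (\re w,z)\in\OO\}$$
for a connected open set $\OO\subset\R\times\C^m$. By Lemma \ref{planes}(1), $\overline\OO$ contains no real line.

\subsection{Convexity.}
The next lemma says that a segment in $\OO$ forces $\OO$ to contain a disk of comparable size.

\begin{lem}\label{round}
Let $v=(s,\eta)\in\R\times\C^m$, and assume that the segment $[a-v,a+v]$ lies in $\OO$. Then there is $\tau\in\C$ such that
$$a+(\re(\tau\zeta),\zeta\eta)\in\OO\qquad\text{for all }|\zeta|\leq1/R .$$
\end{lem}

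\begin{proof}
We may assume $v\neq0$. Apply Lemma \ref{planes}(2) to the plane spanned by $v$ and $(i,0)$. It gives a vector $\sigma v+(it,0)$, with $\sigma,t\in\R$, which leads from $a$ to a point outside $\Omega$. Necessarily $|\sigma|>1$, and we take $\tau=s+it/\sigma$.
\end{proof}

\begin{lem}\label{planar}
Let $Z\subset\C^m$ be convex. Assume that, whenever both points $z\pm\eta$ lie in $Z$, so does $z+\zeta\eta$ for $|\zeta|\leq1/R$. Then $Z$ contains the complex line through any two of its points.
\end{lem}

\begin{proof}
Restricting to the line, we may assume that $m=1$, and then $Z$ has interior points. If $Z\neq\C$, there is an open disk in $Z$ whose closure contains a point $b\in\partial Z$. A chord of this disk, orthogonal to the radius through $b$ and at distance $\varepsilon$ from $b$, has length of order $\sqrt\varepsilon$. For small $\varepsilon$ the hypothesis shows that $b$ is interior to $Z$, a contradiction.
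\end{proof}

\begin{prop}\label{convex}
After an affine change of the coordinate $w$, we have $\Omega=\{\re w>\phi(z)\}$, where $\phi\colon\C^m\to\R$ is strictly convex and $\phi(z)/|z|\to\infty$ as $z\to\infty$.
\end{prop}

\begin{proof}
{\em (a) $\OO$ is convex.}
Let $b\in\partial\OO$ lie on the boundary of an open Euclidean ball $B\subset\OO$, of radius $\varrho$. Such points are dense in $\partial\OO$. By Lemma \ref{dual} there is a complex affine function $\ell$ which vanishes at $b$ and nowhere on $\Omega$.

Suppose that $\ell$ depends only on $z$. Then the vertical line $b+\R(1,0)$ misses $\OO$, so the inner unit normal of $B$ at $b$ has the form $(0,\eta)$. For $0<\varepsilon<\varrho$, put $a=b+(0,\varepsilon\eta)$ and $v=(0,i\sqrt{\varepsilon\varrho}\,\eta)$. The segment $[a-v,a+v]$ lies in $B$. As soon as $\varepsilon\leq\sqrt{\varepsilon\varrho}/R$, Lemma \ref{round} produces a point of $\OO$ on the vertical line through $b$, a contradiction.

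So we may assume $\ell=w-\lambda(z)$. By translation invariance $\re\ell$ has no zero on $\OO$. Hence $b$ does not belong to the convex hull of $\OO$. This hull is open, so it misses the whole of $\partial\OO$, and therefore it equals $\OO$.

\smallskip
{\em (b) $\OO$ is an epigraph.}
Segments in the projection of $\OO$ to $\C^m$ lift to segments in $\OO$. By Lemmas \ref{round} and \ref{planar} this projection is $\C^m$. Thus $\OO$ is the region between a convex function and a concave function on $\C^m$, each of which is either finite or identically infinite. They are not both infinite, as $\OO$ contains no line. If both were finite, their difference would be positive and concave, hence constant. Both would then be affine, and $\OO$ would again contain a line. Replacing $w$ by $-w$ if necessary, we get $\Omega=\{\re w>\phi(z)\}$ with $\phi$ finite and convex.

\smallskip
{\em (c) $\phi$ is strictly convex.}
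Apply Lemma \ref{round} to the segment with endpoints $(\phi(z\pm\eta)+\varepsilon,z\pm\eta)$. Adding the inequalities obtained for $\zeta$ and $-\zeta$, and letting $\varepsilon\to0$, we find
\begin{equation}\label{second}
\phi(z+\zeta\eta)+\phi(z-\zeta\eta)\leq\phi(z+\eta)+\phi(z-\eta)\qquad(|\zeta|\leq1/R).
\end{equation}
Hence Lemma \ref{planar} applies to the set where $\phi$ agrees with a supporting affine function. Since $\overline\OO$ contains no line, this set is a single point.

\smallskip
{\em (d) Growth.}
Subtracting from $w$ an affine function of $z$, we may assume that $\phi(0)=0$ and that $\phi>0$ elsewhere. For $\eta\neq0$ the quotient $\phi(t\eta)/t$ increases, as $t\to\infty$, to a limit $\psi(\eta)\in(0,\infty]$. The function $\psi$ is convex and positively homogeneous. Taking $t\eta$ both as base point and as increment in \eqref{second}, we get
$$\psi((1+\zeta)\eta)+\psi((1-\zeta)\eta)\leq2\psi(\eta)\qquad(|\zeta|\leq1/R).$$
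Suppose that $\psi(\eta)<\infty$. By iteration $\psi$ is finite, hence continuous, on $\C\eta$. Take $\zeta=i/R$, replace $\eta$ by $e^{i\theta}\eta$, and integrate over $\theta$. This gives $|1+i/R|\leq1$, which is false. So $\psi=\infty$ on the unit sphere, and the convergence is uniform there by Dini's theorem.
\end{proof}

\begin{lem}\label{affine}
Every $g\in G$ has the form
$$g(w,z)=(c_gw+\lambda_g(z),\,A_gz+b_g),$$
where $c_g>0$, $\lambda_g$ is affine and $A_g\in GL(m,\C)$.
\end{lem}

\begin{proof}
By the growth of $\phi$, the set $\overline\Omega$ meets the hyperplane $\{\ell_\infty=0\}$ exactly in the point $[e]$. Let $X':=gXg^{-1}$. Since $X\in\uu$, the number
$$\tr(XX')=-\ell_\infty(ge)\,\ell_\infty(g^{-1}e)$$
is purely imaginary. Moreover
$$[[X,X'],X]=2XX'X=2\tr(XX')\,X$$
lies in $\g$. But $iX\notin\g$, because $\Omega$ contains no complex affine line. Hence $\tr(XX')=0$. So one of the points $g^{\pm1}[e]\in\overline\Omega$ lies at infinity, and therefore $g[e]=[e]$.

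The form $\ell_\infty\circ g\in\E$ thus vanishes at $e$. On our chart it is an affine function of $z$ without zeros on $\C^m$, hence a constant. So $g$ is affine and preserves the direction of the $w$-axis. The lines in this direction cut $\Omega$ in right half-planes, whence $c_g>0$.
\end{proof}

\subsection{Proof of Theorem \ref{nonunim}}
Write $g\cdot z:=A_gz+b_g$. Since $G$ preserves $\partial\Omega$, we have
\begin{equation}\label{cocycle}
\phi(g\cdot z)=c_g\phi(z)+\re\lambda_g(z).
\end{equation}
Thus $g$ multiplies the height $\re w-\phi(z)$ by $c_g$. Fix $M$ such that the height takes values in $[M^{-1},M]$ on $C$.

Given $z\in\C^m$ and $\varepsilon>0$, choose $g=g_{z,\varepsilon}\in G$ such that $(\phi(z)+\varepsilon,z)\in g(C)$. Then $c_g\in[\varepsilon/M,M\varepsilon]$, and $z=g\cdot y$ for a point $y$ in the projection of $C$. By \eqref{cocycle}, uniformly for $|\eta|\leq1$,
\begin{multline*}
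\phi(z+A_g\eta)+\phi(z-A_g\eta)-2\phi(z)\\
=c_g\bigl(\phi(y+\eta)+\phi(y-\eta)-2\phi(y)\bigr)=O(\varepsilon).
\end{multline*}
The left hand side is a nonnegative convex function of $A_g\eta$ which vanishes only at $0$. Hence, for fixed $z$, we have $A_g\to0$ as $\varepsilon\to0$. In particular $g_{z,\varepsilon}\cdot z'\to z$ for every $z'\in\C^m$.

It follows that there is $\gamma\in G$ with $c_\gamma<1$ and $\|A_\gamma\|<1$. It has a fixed point in $\C^m$, which we take as the origin.

We claim that $G$ is transitive on $\C^m$. Given $z$, set
$$g_k:=g_{z,\varepsilon_k}\,\gamma^{-k},\qquad\varepsilon_k:=c_\gamma^k .$$
Then $g_k\cdot0\to z$ and $c_{g_k}\in[M^{-1},M]$. After composing $g_k$ with a translation $\exp(t_kX)$, the points $g_k(\phi(0)+1,0)$ stay in a compact subset of $\Omega$. By Lemma \ref{dual} a subsequence converges to some $g\in G$, and $g\cdot0=z$.

The orbit map $g\mapsto g\cdot0$ is therefore a submersion, and \eqref{cocycle} shows that $\phi$ is smooth and that its Hessian has constant rank. The gradient of $\phi$ is surjective, by the growth of $\phi$. So Sard's theorem shows that the Hessian is positive definite.

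Changing $w$ once more by an affine function of $z$, we obtain $\phi=q+o(|z|^2)$ at the origin, with $q$ a positive definite quadratic form. Equation \eqref{cocycle} for $\gamma$ now reads $\phi\circ A_\gamma=c_\gamma\phi$, and hence also $q\circ A_\gamma=c_\gamma q$. For $z\neq0$ we conclude that
$$\frac{\phi(z)}{q(z)}=\lim_{k\to\infty}\frac{\phi(A_\gamma^kz)}{q(A_\gamma^kz)}=1 .$$
Thus $\Omega=\Omega_q$. \qed

\section{Homogeneous domains which are not balls}

It remains to examine the domains $\Omega_q$ themselves.

\begin{proof}[Proof of Theorem \ref{main}]
The projective map $(w,z)\mapsto(1,z)/(w+1)$ sends $\Omega_q$ to a bounded domain, so $\Omega_q$ is proper. For $a\in\C^m$, let $\lambda_a$ be the complex linear form whose real part is the differential of $q$ at $a$. The maps
$$(w,z)\mapsto(w+it+q(a)+\lambda_a(z),\,z+a),\qquad(w,z)\mapsto(s^2w,\,sz),$$
with $t\in\R$ and $s>0$, generate a group which is transitive on $\Omega_q$.

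Conversely, by Theorems \ref{unim} and \ref{nonunim}, a proper quasi-homogeneous domain is equivalent to some $\Omega_q$, the ball corresponding to $q=|z|^2$. The Hermitian part $\frac12(q(z)+q(iz))$ of $q$ is positive definite, so we may assume that it equals $|z|^2$. The remainder is the real part of a complex quadratic form. Takagi's factorization brings $q$ to the stated normal form, where the $\epsilon_j$ are the singular values of that quadratic form. They are $<1$ because $q$ is positive definite. They do not change if $q$ is replaced by $c\,q\circ A$, with $c>0$ and $A\in GL(m,\C)$.

Finally, let $x$ be a finite point of $\partial\Omega_q$. The restriction of any local defining function to the complex tangent hyperplane at $x$ has a critical point at $x$, with Hessian proportional to $q$. Projective maps respect complex tangent hyperplanes, and $\partial\Omega_q$ has only one point at infinity. So the $\epsilon_j$ are projective invariants of $\Omega_q$.
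\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have just seen that $\Omega_q$ is homogeneous. The substitution $w\mapsto w-\sum\epsilon_jz_j^2$ maps it biholomorphically onto the ball $\{\re w>|z|^2\}$. Each of (2) and (3) implies (1), by Theorem \ref{unim}. Conversely, the group $PU(n,1)$ of the ball is unimodular, and it contains cocompact lattices by \cite{Borel}.
\end{proof}

\end{document}
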